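\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsthm,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\DP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\begin{frontmatter}

\title{A Short Proof of the $W^{m,p}$-Solvability of Linear Degenerate Backward Stochastic Partial Differential Equations}
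\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Du, Tang and Zhang on existence, uniqueness and $W^{m,p}$-estimates ($m\ge1$, $p\ge2$) for linear degenerate backward stochastic partial differential equations in $\R^d$. The hypotheses and conclusions are unchanged, including the constant $Ce^{Cp}$. The energy inequality is reduced to completing one square. The degenerate equation is then solved directly, in a class of bounded solutions to which the ordinary It\^o formula applies. The proof needs no super-parabolic theory, no vanishing viscosity and no truncation of the $p$-th power.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Fix $T>0$. Let $W$ be a $d'$-dimensional Wiener process on a complete probability space $(\Omega,\sF,P)$, with augmented natural filtration $\{\sF_t\}$ and predictable $\sigma$-algebra $\sP$. We study the backward stochastic partial differential equation (BSPDE)
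\begin{equation}\label{eq:main}
du=-(\cL u+\cM q+f)\,dt+q^k\,dW^k_t,\qquad u(T)=\vf,
\end{equation}
on $[0,T]\times\R^d$, where
\[
\cL u:=a^{ij}u_{x^ix^j}+b^iu_{x^i}+cu,\qquad
\cM q:=\sigma^{ik}q^k_{x^i}+\nu^kq^k .
\]
The coefficients and data are random, the unknown is the pair $(u,q)$, and repeated indices are summed. Such equations occur as adjoint equations in stochastic control and in non-Markovian Feynman--Kac formulas. Equation \eqref{eq:main} is called \emph{super-parabolic} if the matrix
\[
A:=a-\tfrac12\sigma\sigma^*
\]
is uniformly positive definite, and \emph{degenerate} if one only knows that $A\ge0$.

For the super-parabolic $W^{m,2}$-theory, see Zhou \cite{Zhou92} and Du and Meng \cite{DuMe10}. In the degenerate case, Zhou \cite{Zhou92} treated $\sigma=0$, Ma and Yong \cite{MaYo99} allowed $\sigma$ to satisfy a symmetry condition, and Tang \cite{Tang05} used stochastic flows under stronger smoothness assumptions. The general result, Theorem~\ref{thm:main} below, is due to Du, Tang and Zhang \cite{DTZ13}. It was applied to semi-linear equations in \cite{DuZh13}. Qiu \cite{Qiu18} later gave a short treatment of the case $p=2$ for equations in H\"ormander form with smooth coefficients, based on pseudo-differential operators and vanishing viscosity. The recent paper \cite{XXXY26} uses flows to handle unbounded coefficients when the gradient of $q$ is absent. We know of no proof of the full theorem other than that of \cite{DTZ13}.

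That proof has two long parts. The first is an energy inequality. The unknown $q$ is replaced by $r=q+\nabla u\,\sigma$, the new equation is differentiated, and the terms produced by a function $G(\sum_{|\alpha|\le m}|D^\alpha u|^2)$ are matched one by one. The second part justifies the use of this inequality. It starts from the super-parabolic theory and takes four successive limits: two truncation parameters in a generalized It\^o formula, a mollification, and a viscosity.

In this paper both parts are shortened.

\emph{The energy inequality.} We differentiate \eqref{eq:main} as it stands. Let $v$ and $Q^k$ be the vectors of derivatives of $u$ and $q^k$, and let $B$ be the Hessian of $|\cdot|^p$ at $v$, regarded as a symmetric bilinear form. After one integration by parts, the leading terms of It\^o's formula are, up to sign, the left-hand side of the identity
\begin{equation}\label{eq:square}
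\begin{split}
&a^{ij}B[v_{x^i},v_{x^j}]+\sigma^{ik}B[v_{x^i},Q^k]+\tfrac12B[Q^k,Q^k]\\
&\qquad=A^{ij}B[v_{x^i},v_{x^j}]+\tfrac12B[z^k,z^k],
\qquad z^k:=Q^k+\sigma^{ik}v_{x^i}.
\end{split}
\end{equation}
This identity does the matching of terms, and the Hessian never has to be expanded.

\emph{The approximation.} We truncate the data instead of the power function. If the coefficients are smooth and the Sobolev norms of the data are bounded in $\omega$, then the case $p=2$ of the energy inequality produces a solution of the degenerate equation whose first component is bounded in every $W^{s,2}$, uniformly in $(\omega,t)$. For such a solution all the $L^p$ computations are legitimate as they stand. One further weak limit gives the theorem.

Several ingredients are borrowed. The use of $r$, and of a single function of all the derivatives of $u$, comes from \cite{DTZ13}. As there, and as in the forward theory of Krylov and Rozovskii \cite{KrRo82}, one commutator is controlled by Oleinik's inequality \cite{OlRa73}, whose proof we include. Gerencs\'er, Gy\"ongy and Krylov \cite{GGK15} treat the derivatives of the solution of a degenerate forward equation as the solution of a system, and Section~\ref{sec:energy} takes the same view. Our Fourier cutoff is Friedrichs' form of the Galerkin method, which was used for BSPDEs in \cite{Zhou92,MaYo99}. Passing through bounded data is a familiar device for ordinary backward equations; see \cite{BDHPS03}.

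Section~\ref{sec:prelim} fixes the notation and states the theorem. Section~\ref{sec:proof} deduces it from two lemmas, which are proved in Sections~\ref{sec:energy} and~\ref{sec:smooth}.

\section{Preliminaries and the main result}\label{sec:prelim}

We use the following notation, for scalar and vector-valued functions alike. An integral without limits is taken over $\R^d$ with respect to $dx$.

$\bullet$ $W^{n,p}$ is the Sobolev space with norm $\|u\|_{n,p}^p=\sum_{|\alpha|\le n}\int|D^\alpha u|^p$, and $H^n:=W^{n,2}$. The dual of $H^1$ is $H^{-1}$, and $\la\cdot,\cdot\ra$ denotes both this duality and the inner product of $H^0$.

$\bullet$ $L^p_\sP W^{n,p}$ is the space of predictable $W^{n,p}$-valued processes with $\E\int_0^T\|u\|_{n,p}^p\,dt<\infty$. We write $\bH^s:=L^2_\sP H^s$ for integers $s\ge-1$.

$\bullet$ $L^p_\sP C_wW^{n,p}$ is the space of predictable $W^{n,p}$-valued processes which have weakly continuous paths a.s.\ and satisfy $\E\sup_{t\le T}\|u(t)\|_{n,p}^p<\infty$.

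$\bullet$ $S_\eps$ is convolution in $x$ with $\eps^{-d}\zeta(x/\eps)$, where $0\le\zeta\in C_0^\infty$ and $\int\zeta=1$.

\medskip
For an integer $m\ge1$, the assumptions are those of \cite{DTZ13}.

\medskip
$(\A_m)$ The coefficients are $\sP\times\mathscr{B}(\R^d)$-measurable and $a$ is symmetric. A constant $K_m$ bounds the $x$-derivatives of $b,c,\nu$ of orders $0,\dots,m$ and those of $a,\sigma$ of orders $0,\dots,\max\{2,m\}$.

\medskip
$(\DP)$ $A(\omega,t,x)\ge0$ for all $(\omega,t,x)$.

\medskip
$(\F_m)$ $f\in\bH^m$ and $\vf\in L^2(\Omega,\sF_T;H^m)$.

\medskip
The square integrability of $\vf$ in $\omega$ is implicit in \cite{DTZ13}; it is forced by the conclusion of the theorem. Throughout, $C$ denotes constants depending only on $d,d',K_m,m$ and $T$. In particular, $C$ never depends on $p$.

Under $(\A_m)$, the operators $\cL:H^1\to H^{-1}$ and $\cM:H^0\to H^{-1}$ are bounded, with the usual reading
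\begin{equation}\label{eq:div}
a^{ij}u_{x^ix^j}+\sigma^{ik}q^k_{x^i}
=(a^{ij}u_{x^j}+\sigma^{ik}q^k)_{x^i}-a^{ij}_{x^j}u_{x^i}-\sigma^{jk}_{x^j}q^k .
\end{equation}

\begin{defn}
A pair $(u,q)\in\bH^1\times\bH^0$ is a \emph{generalized solution} of \eqref{eq:main} if, with $F=\cL u+\cM q+f$,
\begin{equation}\label{eq:int}
u(t)=\vf+\int_t^TF\,d\tau-\int_t^Tq^k\,dW^k_\tau
\quad\text{in $H^{-1}$, for a.e.\ }(\omega,t).
\end{equation}
\end{defn}

Since $H^1$ has a countable dense subset contained in $C_0^\infty$, this is equivalent to the definition by test functions in \cite{DTZ13}.

\begin{rmk}\label{rmk:linear}
(i) We always replace $u$ by the right-hand side of \eqref{eq:int}. This version is continuous in $H^{-1}$, and it is adapted because the filtration is right-continuous. If $\vf\in L^2(\Omega;H^s)$ and $F,q\in\bH^s$, then it is an $H^s$-valued It\^o process, and $\E\sup_t\|u(t)\|_{s,2}^2<\infty$ by Doob's inequality.

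(ii) By It\^o's isometry, \eqref{eq:int} is a closed linear relation between $\vf\in L^2(\Omega;H^{-1})$ and $u,F,q\in\bH^{-1}$. It is therefore preserved under weak limits.
\end{rmk}

\begin{thm}[Du, Tang and Zhang \cite{DTZ13}]\label{thm:main}
Let $m\ge1$ and assume $(\A_m)$, $(\DP)$ and $(\F_m)$. Then \eqref{eq:main} has exactly one generalized solution $(u,q)$. It satisfies $u\in L^2_\sP C_wW^{m,2}$ and $r:=q+\nabla u\,\sigma\in\bH^m$, and for $n=0,\dots,m$,
\begin{equation}\label{est:2}
\E\sup_{t\le T}\|u(t)\|_{n,2}^2+\E\int_0^T\|r\|_{n,2}^2\,dt
\le C\,\E\Big(\|\vf\|_{n,2}^2+\int_0^T\|f\|_{n,2}^2\,dt\Big).
\end{equation}
If also $f\in L^p_\sP W^{m,p}$ and $\vf\in L^p(\Omega,\sF_T;W^{m,p})$ for some $p\ge2$, then $u\in L^p_\sP C_wW^{m,p}$, and for $n=0,\dots,m$,
\begin{equation}\label{est:p}
\E\sup_{t\le T}\|u(t)\|_{n,p}^p
\le Ce^{Cp}\,\E\Big(\|\vf\|_{n,p}^p+\int_0^T\|f\|_{n,p}^p\,dt\Big).
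\end{equation}
\end{thm}

Besides Sobolev's embedding and the Burkholder--Davis--Gundy (BDG) inequality, we use two classical facts about a separable Hilbert space $E$.

(a) It\^o's formula holds for an $E$-valued It\^o process and a $C^2$ function on $E$ whose derivatives are uniformly continuous on bounded sets \cite[Chapter~4]{DaZa92}.

(b) Let $g(\omega,t,y,z)$ be $E$-valued, predictable and uniformly Lipschitz in $(y,z)\in E\times E^{d'}$, with $g(\cdot,\cdot,0,0)$ square integrable, and let $\xi\in L^2(\Omega,\sF_T;E)$. Then $dy=-g(t,y,z)\,dt+z^k\,dW^k_t$, $y(T)=\xi$, has a predictable square integrable solution $(y,z)$. This is the Hilbert space form \cite{HuPe91} of the Pardoux--Peng theorem.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $n\in\{0,\dots,m\}$ and $p\ge2$. Let $Ju:=(D^\alpha u)_{|\alpha|\le n}$, and let $\Phi(y):=|y|^p$, where $|\cdot|$ is the Euclidean norm. Then $\Phi$ is of class $C^2$, and
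\begin{equation}\label{eq:Phi}
\nabla\Phi(y)=p|y|^{p-2}y,\qquad \Phi''(y)[\xi,\xi]\ge p|y|^{p-2}|\xi|^2,
\end{equation}
with the convention $|y|^0=1$. For $u\in H^{n+1}$ and $q\in H^n$, put
\[
v:=Ju,\qquad Q^k:=Jq^k,\qquad r^k:=q^k+\sigma^{ik}u_{x^i},
\]
and define
\begin{gather*}
Y:=\int|v|^p,\qquad I:=\int|v|^{p-2}|Jr|^2,\qquad Z^k:=\la Q^k,\nabla\Phi(v)\ra,\\
\Theta:=\big\la J(\cL u+\cM q),\nabla\Phi(v)\big\ra-\frac12\int\Phi''(v)[Q^k,Q^k].
\end{gather*}
When $p>2$ we use these quantities only for bounded $v$. Thus $\nabla\Phi(v)\in H^1$ in all cases, and everything is well defined. Formally, $-\Theta$ and $Z$ are the drift and the diffusion coefficient of $Y$ along a solution with $f=0$. They obey the following deterministic inequalities.

\begin{lem}\label{lem:energy}
Assume $(\A_m)$ and $(\DP)$. Let $u\in H^{n+1}$ and $q\in H^n$, with $Ju$ bounded if $p>2$. Then, at every $(\omega,t)$,
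\[
\Theta\le CpY-\tfrac14I,\qquad |Z|^2\le Cp^2\,Y(Y+I).
\]
\end{lem}

The second lemma solves the degenerate equation under an extra assumption.

\medskip
$(\B)$ For every integer $s\ge1$, conditions $(\A_s)$ and $(\F_s)$ hold, and $\|\vf\|_{s,2}$ and $\|f(t)\|_{s,2}$ are bounded uniformly in $(\omega,t)$.

\begin{lem}\label{lem:smooth}
Assume $(\A_m)$, $(\DP)$ and $(\B)$. Then \eqref{eq:main} has a generalized solution with $u,q\in\bigcap_s\bH^s$ which satisfies \eqref{est:2} and \eqref{est:p} for all $n\le m$ and $p\ge2$. The constant $C$ does not depend on the bounds in $(\B)$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Uniqueness.} Let $(u,q)$ be a generalized solution with $f=0$ and $\vf=0$. Then $S_\eps u$ is an $H^0$-valued It\^o process with square integrable coefficients, so
\[
\E\|S_\eps u(t)\|_{0,2}^2
=\E\int_t^T\Big(2\la S_\eps(\cL u+\cM q),S_\eps u\ra-\|S_\eps q\|_{0,2}^2\Big)d\tau .
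\]
The operators $S_\eps$ converge strongly to the identity in $\bH^{-1}$, $\bH^0$ and $\bH^1$. Let $\eps\downarrow0$ and use Lemma~\ref{lem:energy} with $n=0$, $p=2$. For a.e.\ $t$ we get
\[
\E\|u(t)\|_{0,2}^2=\E\int_t^T\Theta\,d\tau
\le\E\int_t^T\Big(C\|u\|_{0,2}^2-\tfrac14\|r\|_{0,2}^2\Big)d\tau .
\]
Gronwall's inequality gives $u=0$. Hence $r=0$, and so $q=0$.

\medskip
\emph{Existence.} Apply $S_\eps$ to each coefficient, and call the resulting operators $\cL_\eps$ and $\cM_\eps$. Condition $(\A_m)$ still holds with the same $K_m$. So does $(\DP)$, because Jensen's inequality gives
\[
|(S_\eps\sigma)^*\xi|^2\le S_\eps|\sigma^*\xi|^2\le2(S_\eps a^{ij})\xi^i\xi^j,\qquad\xi\in\R^d .
\]
As data, take
\[
\vf_\eps:=\mathbf 1_{\{\|\vf\|_{0,2}\le1/\eps\}}S_\eps\vf,\qquad
f_\eps(t):=\mathbf 1_{\{\|f(t)\|_{0,2}\le1/\eps\}}S_\eps f(t).
\]
Then $(\B)$ holds and no $W^{n,p}$-norm of the data has increased. Moreover $\vf_\eps\to\vf$ in $L^2(\Omega;H^0)$ and $f_\eps\to f$ in $\bH^0$. Lemma~\ref{lem:smooth} provides solutions $(u_\eps,q_\eps)$ such that $u_\eps$ and $r_\eps:=q_\eps+\nabla u_\eps\,S_\eps\sigma$ satisfy \eqref{est:2} and \eqref{est:p} with the original data on the right.

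Along a sequence $\eps\downarrow0$, the pair $(u_\eps,r_\eps)$ converges weakly in $\bH^m\times\bH^m$ to some $(u,r)$. The functions $a,\nabla a,\sigma,\nabla\sigma,b,c,\nu$ are uniformly Lipschitz in $x$, so their mollifications converge uniformly in $(\omega,t,x)$. Therefore $q_\eps\to q:=r-\nabla u\,\sigma$ weakly in $\bH^0$, and by \eqref{eq:div}, $\cL_\eps u_\eps+\cM_\eps q_\eps\to\cL u+\cM q$ weakly in $\bH^{-1}$. By Remark~\ref{rmk:linear}(ii), $(u,q)$ is a generalized solution.

\medskip
\emph{Estimates and weak continuity.} The functional
\[
\bH^m\ni u\mapsto\E\esssup_{t\le T}\|u(t)\|_{n,p}^p\in[0,\infty]
\]
is convex. It is lower semicontinuous, by Fatou's lemma along a.e.\ convergent subsequences, and hence weakly lower semicontinuous. The same is true of $r\mapsto\E\int_0^T\|r\|_{n,2}^2\,dt$. Thus \eqref{est:2} and \eqref{est:p} hold with $\esssup$ in place of $\sup$.

Now fix $\omega$ such that $u$ is continuous in $H^{-1}$ and $\rho:=\esssup_t\|u(t)\|_{n,p}$ is finite. By reflexivity, a sequence in the closed ball of radius $\rho$ in $W^{n,p}$ which converges in distributions converges weakly in $W^{n,p}$, to a point of that ball. It follows that $\|u(t)\|_{n,p}\le\rho$ for every $t$, and then that $u$ is weakly continuous in $W^{n,p}$. Finally, $u$ is predictable as a $W^{n,p}$-valued process by Pettis' theorem, since $\la u,\eta\ra$ is predictable for each $\eta\in C_0^\infty$.
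\end{proof}

\section{Proof of Lemma~\ref{lem:energy}}\label{sec:energy}

Fix $(\omega,t)$, and put
\[
z^k:=Q^k+\sigma^{ik}v_{x^i},\qquad
\Gamma:=A^{ij}v_{x^i}\cdot v_{x^j}+\tfrac12|z|^2\ge\tfrac12|z|^2 .
\]
We write $O(g)$ for a function bounded by $Cg$ almost everywhere. By Leibniz' rule,
\begin{equation}\label{eq:rz}
Jr=z+O(|v|).
\end{equation}

\emph{Step 1: Oleinik's inequality.} For every symmetric matrix $V$ and every $l$,
\begin{equation}\label{eq:ol}
|\tr(A_{x^l}V)|^2\le C\tr(VAV).
\end{equation}
Indeed, let $\xi$ be a unit vector and $g:=A\xi\cdot\xi$. Since $g\ge0$ and its second derivatives are bounded by $C$, Taylor's formula gives $0\le g+\theta g_{x^l}+C\theta^2$ for all $\theta\in\R$. Hence $g_{x^l}^2\le4Cg$. If $\xi_1,\dots,\xi_d$ are orthonormal eigenvectors of $V$ with eigenvalues $\mu_1,\dots,\mu_d$, then
\[
|\tr(A_{x^l}V)|^2=\Big|\sum_j\mu_j\,A_{x^l}\xi_j\cdot\xi_j\Big|^2
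\le C\sum_j\mu_j^2\,A\xi_j\cdot\xi_j=C\tr(VAV).
\]

\emph{Step 2: the differentiated operator.} We claim that
\begin{equation}\label{eq:system}
J(\cL u+\cM q)=(a^{ij}v_{x^j}+\sigma^{ik}Q^k)_{x^i}+h^iv_{x^i}+O\big(|v|+\Gamma^{1/2}\big),
\end{equation}
where the scalar functions $h^i:=b^i-a^{ij}_{x^j}-(\nu^k-\sigma^{jk}_{x^j})\sigma^{ik}$ and their first derivatives are bounded by $C$.

Let $|\alpha|\le n$, and let $e_l$ be the $l$-th unit multi-index. Leibniz' rule gives
\begin{align*}
D^\alpha(\cL u+\cM q)={}&\cL D^\alpha u+\cM D^\alpha q
+O\Big(|v|+\sum_{|\beta|<n}|D^\beta q|\Big)\\
&+\sum_{l:\,\alpha_l\ge1}\alpha_l\Big(a^{ij}_{x^l}D^{\alpha-e_l}u_{x^ix^j}
+\sigma^{ik}_{x^l}D^{\alpha-e_l}q^k_{x^i}\Big).
\end{align*}
Only derivatives of the coefficients of order at most $n$ occur here. We eliminate $q$ by means of
\begin{equation}\label{eq:qz}
D^\beta q^k=-\sigma^{jk}D^\beta u_{x^j}+O(|z|),\qquad|\beta|\le n,
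\end{equation}
which is the definition of $z$. By \eqref{eq:div} and \eqref{eq:qz}, $\cL D^\alpha u+\cM D^\alpha q$ is the $\alpha$-component of the first two terms on the right of \eqref{eq:system}, plus $O(|v|+|z|)$. By \eqref{eq:qz} again, $D^\beta q=O(|v|+|z|)$ for $|\beta|<n$.

It remains to treat the sum over $l$. Let $V$ be the Hessian matrix of $D^{\alpha-e_l}u$. By \eqref{eq:qz} and the symmetry of $V$, the $l$-th bracket equals
\[
(a^{ij}_{x^l}-\sigma^{ik}_{x^l}\sigma^{jk})V^{ij}+O(|z|)=\tr(A_{x^l}V)+O(|z|).
\]
The columns of $V$ are the gradients of $d$ distinct components of $v$, so $\tr(VAV)\le A^{ij}v_{x^i}\cdot v_{x^j}\le\Gamma$. By \eqref{eq:ol}, the bracket is $O(\Gamma^{1/2})$. This proves \eqref{eq:system}.

\medskip
\emph{Step 3: completing the square.} Put $B:=\Phi''(v)$ and $w:=p|v|^{p-2}$. Pair \eqref{eq:system} with $\nabla\Phi(v)=wv$, and integrate the first two terms by parts, using $v_{x^i}\cdot\nabla\Phi(v)=(\Phi(v))_{x^i}$ for the second. By \eqref{eq:square},
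\begin{align*}
\Theta={}&-\int\Big(A^{ij}B[v_{x^i},v_{x^j}]+\tfrac12B[z^k,z^k]\Big)\\
&-\int h^i_{x^i}\Phi(v)+\int wv\cdot O\big(|v|+\Gamma^{1/2}\big).
\end{align*}
The first integrand is at least $w\Gamma$, as one sees by diagonalizing $A\ge0$ and using \eqref{eq:Phi}. Since $C|v|\Gamma^{1/2}\le\frac12\Gamma+\frac12C^2|v|^2$ and $\int w|v|^2=pY$, we obtain
\[
\Theta\le CpY-\frac12\int w\Gamma .
\]
By \eqref{eq:rz}, $|Jr|^2\le4\Gamma+C|v|^2$. Hence $\Theta\le CpY-\frac p8I\le CpY-\frac14I$.

For $Z$, write $Q^k=z^k-\sigma^{ik}v_{x^i}$ and integrate by parts in the same way:
\[
Z^k=\int wv\cdot z^k+\int\sigma^{ik}_{x^i}\Phi(v).
\]
By \eqref{eq:rz} and the Cauchy--Schwarz inequality, $|Z|\le p(YI)^{1/2}+CpY$. \qed

\section{Proof of Lemma~\ref{lem:smooth}}\label{sec:smooth}

\emph{Step 1: It\^o's formula.} Suppose that $u,q\in\bigcap_s\bH^s$ solve \eqref{eq:main}. By Remark~\ref{rmk:linear}(i), $u$ is an It\^o process in every $H^s$. If $s>n+d/2$, then $J$ maps $H^s$ continuously into $L^2\cap L^\infty$. As $\Phi''$ is uniformly continuous on bounded sets, fact (a) applies to the function $y\mapsto\int\Phi(Jy)$ on $H^s$. It gives
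\[
dY=-\big(\Theta+\la Jf,\nabla\Phi(v)\ra\big)\,dt+Z^k\,dW^k_t .
\]
By Young's inequality, $\la Jf,\nabla\Phi(v)\ra\le(p-1)Y+\int|Jf|^p$. Put
\[
G:=\int|J\vf|^p+\int_0^T\!\!\int|Jf|^p\,dt,\qquad \lambda:=(C+1)p,
\]
where $C$ is the constant of Lemma~\ref{lem:energy}. That lemma now shows that a.s., for all $t\le T$,
\begin{equation}\label{eq:ito}
e^{\lambda t}Y(t)+\frac14\int_t^Te^{\lambda\tau}(Y+I)\,d\tau
\le e^{\lambda T}G-\int_t^Te^{\lambda\tau}Z^k\,dW^k_\tau .
\end{equation}

\emph{Step 2: a bounded solution.} Let $\Pi_N$ be the Fourier multiplier whose symbol is the indicator of $\{|\xi|\le N\}$. It is an orthogonal projection in every $H^s$, and all Sobolev norms are equivalent on its range $E_N:=\Pi_NH^0$. So the equation
\[
du_N=-\Pi_N(\cL u_N+\cM q_N+f)\,dt+q_N^k\,dW^k_t,\qquad u_N(T)=\Pi_N\vf,
\]
has a uniformly Lipschitz drift in $E_N$, and fact (b) gives a solution with values in $E_N$.

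Repeat Step 1 for $(u_N,q_N)$, with $p=2$ and with $n\ge1$ arbitrary; this is allowed because $(\A_n)$ holds for every $n$. Now $Y=\|u_N\|_{n,2}^2$ and $I=\|r_N\|_{n,2}^2$, where $r_N:=q_N+\nabla u_N\,\sigma$. The projection disappears from the drift of $Y$, because $\Pi_Nu_N=u_N$, and it does not increase $\|\vf\|_{n,2}$. Hence \eqref{eq:ito} holds, with $\lambda$ depending on $n$ but not on $N$. The stochastic integral is a martingale, by the BDG inequality, the bound $|Z|\le2\|u_N\|_{n,2}\|q_N\|_{n,2}$ and Remark~\ref{rmk:linear}(i). By $(\B)$, the random variable $G$ is bounded. Conditioning \eqref{eq:ito} on $\sF_t$, we find constants $R_n$, independent of $N$, such that
\begin{equation}\label{eq:bdd}
\sup_{t\le T}\|u_N(t)\|_{n,2}\le R_n\quad\text{a.s.},\qquad
\E\int_0^T\|r_N\|_{n,2}^2\,dt\le R_n .
\end{equation}

Thus $u_N$ and $q_N=r_N-\nabla u_N\,\sigma$ are bounded in every $\bH^s$, and a diagonal subsequence converges weakly in all these spaces to a pair $(u,q)$. Since $\Pi_N$ is self-adjoint and converges strongly to the identity, the drifts converge weakly in $\bH^0$ to $-(\cL u+\cM q+f)$. By Remark~\ref{rmk:linear}(ii), $(u,q)$ solves \eqref{eq:main}. The first bound in \eqref{eq:bdd} defines a closed convex subset of $\bH^n$, so it holds for $u$ for a.e.\ $(\omega,t)$. By continuity, it holds a.s.\ for all $t$.

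\medskip
\emph{Step 3: the estimates.} Let $n\le m$ and $p\ge2$, and apply \eqref{eq:ito} to $(u,q)$. Here $\lambda\le Cp$, with $C$ depending only on $d,d',K_m$ and $m$. By Step 2 and Sobolev's embedding, $v$ is bounded in $L^2\cap L^\infty$ uniformly in $(\omega,t)$. So $Y$ is bounded, $\E\int_0^TI\,dt<\infty$, and $\E\int_0^T|Z|^2\,dt<\infty$ by Lemma~\ref{lem:energy}. Taking expectations in \eqref{eq:ito} at $t=0$ gives
\begin{equation}\label{eq:YI}
\E\int_0^T(Y+I)\,dt\le4e^{\lambda T}\,\E G .
\end{equation}
Next take the supremum over $t$ in \eqref{eq:ito}. By the BDG inequality and the bound on $Z$ in Lemma~\ref{lem:energy},
\begin{align*}
\E\sup_{t\le T}Y
&\le e^{\lambda T}\E G+Cpe^{\lambda T}\,\E\Big(\sup_{t\le T}Y\cdot\int_0^T(Y+I)\,dt\Big)^{1/2}\\
&\le e^{\lambda T}\E G+\frac12\E\sup_{t\le T}Y+Cp^2e^{2\lambda T}\,\E\int_0^T(Y+I)\,dt .
\end{align*}
The left-hand side is finite, so together with \eqref{eq:YI} this yields
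\[
\E\sup_{t\le T}Y+\E\int_0^TI\,dt\le Ce^{Cp}\,\E G .
\]
Finally, $\|y\|_{n,p}^p\le\int|Jy|^p\le e^{Cp}\|y\|_{n,p}^p$ for every $y\in W^{n,p}$, and $I=\|r\|_{n,2}^2$ when $p=2$. This proves \eqref{est:2} and \eqref{est:p}. \qed

\begin{thebibliography}{99}

\bibitem{BDHPS03}
Ph.~Briand, B.~Delyon, Y.~Hu, E.~Pardoux, L.~Stoica, $L^p$ solutions of backward stochastic differential equations, Stochastic Process. Appl. 108 (2003) 109--129.

\bibitem{DaZa92}
G.~Da Prato, J.~Zabczyk, Stochastic Equations in Infinite Dimensions, Cambridge University Press, 1992.

\bibitem{DuMe10}
K.~Du, Q.~Meng, A revisit to $W^n_2$-theory of super-parabolic backward stochastic partial differential equations in $\R^d$, Stochastic Process. Appl. 120 (2010) 1996--2015.

\bibitem{DTZ13}
K.~Du, S.~Tang, Q.~Zhang, $W^{m,p}$-solution ($p\ge2$) of linear degenerate backward stochastic partial differential equations in the whole space, J. Differential Equations 254 (2013) 2877--2904; arXiv:1105.1428.

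\bibitem{DuZh13}
K.~Du, Q.~Zhang, Semi-linear degenerate backward stochastic partial differential equations and associated forward-backward stochastic differential equations, Stochastic Process. Appl. 123 (2013) 1616--1637; arXiv:1109.0672.

\bibitem{GGK15}
M.~Gerencs\'er, I.~Gy\"ongy, N.~Krylov, On the solvability of degenerate stochastic partial differential equations in Sobolev spaces, Stoch. Partial Differ. Equ. Anal. Comput. 3 (2015) 52--83; arXiv:1404.4401.

\bibitem{HuPe91}
Y.~Hu, S.~Peng, Adapted solution of a backward semilinear stochastic evolution equation, Stochastic Anal. Appl. 9 (1991) 445--459.

\bibitem{KrRo82}
N.V.~Krylov, B.L.~Rozovskii, Characteristics of degenerating second-order parabolic It\^o equations, J. Soviet Math. 32 (1986) 336--348.

\bibitem{MaYo99}
J.~Ma, J.~Yong, On linear, degenerate backward stochastic partial differential equations, Probab. Theory Related Fields 113 (1999) 135--170.

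\bibitem{OlRa73}
O.A.~Oleinik, E.V.~Radkevich, Second Order Equations with Nonnegative Characteristic Form, Plenum Press, New York, 1973.

\bibitem{Qiu18}
J.~Qiu, H\"ormander-type theorem for It\^o processes and related backward SPDEs, Bernoulli 24 (2018) 956--970; arXiv:1412.5481.

\bibitem{Tang05}
S.~Tang, Semi-linear systems of backward stochastic partial differential equations in $\R^n$, Chinese Ann. Math. Ser. B 26 (2005) 437--456.

\bibitem{XXXY26}
J.~Xiong, W.~Xu, Z.Q.~Xu, Y.~Yang, Backward stochastic partial differential equations with unbounded random coefficients, arXiv:2610.09278 (2026).

\bibitem{Zhou92}
X.Y.~Zhou, A duality analysis on stochastic partial differential equations, J. Funct. Anal. 103 (1992) 275--293.

\end{thebibliography}

\end{document}
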